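\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Minkowski type inequality in arbitrary codimension]
{A Minkowski type inequality for closed surfaces of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed surface $\Sigma$ immersed in $\R^N$, $N\geq 3$, satisfies
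\[
\int_\Sigma|\bH|\,dA\geq 2\pi\sqrt{|\Sigma|}.
\]
No assumption is made on the codimension, the topology or the curvature. The constant is more than $88\%$ of the value $4\sqrt\pi$ attained by round spheres, whereas the Michael--Simon inequality can give at most one half of this value. Whether $4\sqrt{\pi}$ is the best constant in every codimension is left open. The proof counts the components of the superlevel sets of height functions and uses the Gaussian Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minkowski's inequality in higher codimension}
Let $x:\Sigma\to\R^N$, $N\geq3$, be a smooth immersion of a closed surface, not necessarily orientable. Write $|\Sigma|$ for its area and
\[
\bH=-\Delta_\Sigma x
\]
for its mean curvature vector, so that $\bH=2x$ on the unit sphere of $\R^3$. Define
\[
c_N=\inf_{\Sigma,\,x}\ \frac{1}{\sqrt{|\Sigma|}}\int_\Sigma|\bH|\,dA .
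\]
Round spheres show that $c_N\leq4\sqrt\pi=7.08\ldots$, and Minkowski's inequality says that they minimize this quotient among convex surfaces in $\R^3$. The one-dimensional counterpart is Fenchel's theorem, which holds for all closed curves in every codimension. It is therefore natural to ask whether $c_N=4\sqrt\pi$ for all $N$. We do not reach this value, but we show that $c_N\geq2\pi=6.28\ldots$ for all $N$.

\begin{thm}\label{thm-main}
Every closed surface $\Sigma$ smoothly immersed in $\R^N$, $N\geq3$, satisfies
\begin{equation}\label{main-ineq}
\int_\Sigma|\bH|\,dA\geq2\pi\sqrt{|\Sigma|}.
\end{equation}
\end{thm}

In $\R^3$, the sharp inequality was extended to star-shaped, mean-convex surfaces by Guan and Li \cite{GL09}, to outward-minimizing surfaces by Huisken (see \cite[Thm.~6]{GL09}), and to axisymmetric spheres by Dalphin, Henrot, Masnou and Takahashi \cite{DHMT16}, who asked whether it holds without symmetry. It has now been proved for all closed embedded surfaces by J.~Li and X.~Li \cite{LL26}; see also \cite{LW26,TMC26} and Topping's mean width estimate \cite{Top26}. These arguments work with the domain enclosed by the surface.

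In higher codimension, the lower bounds for $c_N$ in the literature come, to our knowledge, from applying the Michael--Simon inequality \cite{MS73} to a constant function. The version in \cite{Top08} gives $c_N\geq\sqrt{2\pi}$. The sharp version gives $c_N\geq2\sqrt\pi=3.54\ldots$; it is due to Brendle \cite{Bre21} in codimension at most two and to Han and Xu \cite{HX26} in codimension at most four. For surfaces of arbitrary codimension, see Li, Wu and Zhou \cite{LWZ26}. Because of the flat disc, this approach cannot go beyond $2\sqrt\pi$.

\subsection{The component function}
Suppose that $\Sigma$ is connected and that $f\in C^\infty(\Sigma)$ has a finite set $\Crit(f)$ of critical points. Let $m_f(t)$ be the number of connected components of $\{f>t\}$. Set
\[
\cU(f)=t_0+\int_{t_0}^\infty m_f(t)\,dt,\qquad t_0<\min f,
\]
which does not depend on $t_0$. For $y\in\R^N$, let $f_y=\ip{x}{y}$ and
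\[
h(y)=\max_\Sigma f_y,\qquad U(y)=\cU(f_y).
\]
Since almost every $f_y$ is a Morse function, $U$ is defined almost everywhere. It is positively one-homogeneous, and $U\geq h$. Finally, define a measure $\mu$ on $\R^N$ by
\[
\int\psi\,d\mu=\int_\Sigma\int_{T_p^\perp}\psi(y)\ip{\bH(p)}{y}_+\,dy\,dA(p),
\]
where $T_p^\perp$ is the normal space at $p$ and $s_+=\max\{s,0\}$.

\begin{thm}\label{thm-super}
Let $x:\Sigma\to\R^N$ be a real analytic immersion of a closed, connected surface. Then $U$ is locally integrable and $\Delta U\leq\mu$ in the sense of distributions.
\end{thm}

The outline of our proof follows Li and Li \cite{LL26}. For embedded surfaces in $\R^3$, they introduce a component function of the enclosed domain, show that it is a supersolution, replace it by the solution of an obstacle problem, and apply Hilbert's spectral argument. Two points require a different treatment here. First, there is no enclosed domain. We work on $\Sigma$ itself and derive Theorem \ref{thm-super} from a description of $\cU$ as a minimum over spanning trees. Second, the obstacle problem leaves a part of $\mu$ unused. In \cite{LL26} this part is controlled by comparing the circumradius with the mean width, and in $\R^N$ that comparison loses a factor of order $\sqrt N$. We use instead that the mass of $\mu$ is spread over the normal spaces. This gives a tail estimate independent of $N$, and the tail is absorbed by the deficit in the Gaussian Poincar\'e inequality; see Lemmas \ref{lem-variance} and \ref{lem-tail}.

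\begin{rem}
The gap between $2\pi$ and $4\sqrt\pi$ comes from Lemma \ref{lem-hilbert}. If $W$ is the support function of a $d$-dimensional ball and $\gamma$ is the standard Gaussian measure, then the quotient $\int W\Delta W\,d\gamma/(\int W\,d\gamma)^2$ equals $\pi/4$ for $d=3$ but tends to $1$ as $d\to\infty$. We expect that $c_N=4\sqrt\pi$ for all $N$.
\end{rem}

\section{Preliminaries}

\subsection{Notation and basic identities}
We write $D$ and $\Delta$ for the derivative and the Laplacian of $\R^N$, and we identify $T_p\Sigma$ with its image in $\R^N$. Integration by parts gives
\begin{equation}\label{minkowski-formula}
\int_\Sigma\bH\,dA=0,\qquad\int_\Sigma\ip{\bH}{x}\,dA=2|\Sigma|.
\end{equation}

Let $\cN=\{(p,y):y\in T_p^\perp\}$ be the normal bundle, with the measure $dy\,dA$, and let $\Pi(p,y)=y$. The map $\Pi$ is proper, and $\Pi^{-1}(y)$ is identified with $\Crit(f_y)$. For $(p,y)\in\cN$, put
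\[
B=-\operatorname{Hess}_pf_y,\qquad\text{so that}\qquad\tr B=\ip{\bH(p)}{y}.
\]
The image of $d\Pi$ is $\operatorname{im}B\oplus T_p^\perp$, and the Jacobian of $\Pi$ is $|\det B|$; cf.\ \cite{CL57}. Hence the set $O$ of regular values of $\Pi$, which is open and of full measure, consists of those $y$ for which $f_y$ is Morse. By the area formula, for every measurable $w\geq0$ on $\cN$,
\begin{equation}\label{area-formula}
\int_O\sum_{p\in\Crit(f_y)}\frac{w(p,y)}{|\det B|}\,dy\leq\int_\Sigma\int_{T_p^\perp}w\,dy\,dA .
\end{equation}

Locally in $O$, each critical point $p(y)$ depends smoothly on $y$. Its critical value $c(y)=f_y(p(y))$ satisfies $Dc=x(p(y))$. Differentiating $\nabla f_y(p(y))=0$ gives $\dot p=B^{-1}\dot y^\top$. Thus, with $B^{-1}$ extended by zero on $T_p^\perp$,
\begin{equation}\label{branch}
D^2c=B^{-1},\qquad\Delta c=\frac{\ip{\bH}{y}}{\det B}.
\end{equation}

\subsection{The Gaussian measure}
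Let $\gamma$ be the standard Gaussian measure on $\R^N$, let $\Var$ be the variance with respect to $\gamma$, and put $\varphi(t)=(2\pi)^{-1/2}e^{-t^2/2}$. The next lemma is the Gaussian form of Hilbert's argument. For support functions, it contains the inequality $2V_2\leq V_1^2$ of Chevet and McMullen between the first two intrinsic volumes; see \cite{McM91}.

\begin{lemma}\label{lem-hilbert}
Let $W\in C^\infty(\R^N\setminus\{0\})$ be positively one-homogeneous. Assume that $\int yW\,d\gamma=0$ and put $v=\int W\,d\gamma$. Then
\[
\int\Delta W\,d\gamma=v,\qquad\int W\Delta W\,d\gamma\leq v^2-\Var W .
\]
\end{lemma}

\begin{proof}
Since $W$ is Lipschitz and $|D^2W|\leq C/|y|$, we may integrate by parts. Using $\ip{y}{DW}=W$, we obtain the first identity and
\[
\int W\Delta W\,d\gamma=\int\left(W^2-|DW|^2\right)d\gamma .
\]
The Hermite expansion of $W-v$ has no terms of degree zero or one. Hence $\int|DW|^2d\gamma\geq2\Var W$.
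\end{proof}

\begin{lemma}\label{lem-variance}
Let $W\in L^2(\gamma)$ satisfy $\int yW\,d\gamma=0$ and $v:=\int W\,d\gamma\leq\ell$. Suppose that $W\geq\ip{z}{\cdot\,}$ for some $z\in\R^N$ with $\rho:=|z|>0$. Then
\[
\ell\int_{\ell+v}^\infty e^{-s^2/2\rho^2}\,ds\leq\Var W .
\]
\end{lemma}

\begin{proof}
The function $W-\ip{z}{\cdot\,}\geq0$ has mean $v$ and first moment $-z\neq0$, so $v>0$. Put $a=v/\rho$ and $b=\ell/\rho\geq a$. We have to show that
\[
S:=b\int_{a+b}^\infty e^{-s^2/2}\,ds\leq\rho^{-2}\Var W .
\]
We have $S\leq\frac{b}{a+b}e^{-(a+b)^2/2}<1$. For $b\geq a$, the logarithmic derivative of the middle expression with respect to $b$ is
\[
\frac{a}{b(a+b)}-(a+b)\leq\frac1{2a}-2a .
\]
Therefore,
\begin{equation}\label{S-bound}
S\leq\tfrac12e^{-2a^2}\qquad\text{if }a\geq\tfrac12 .
\end{equation}

The variable $t=\ip{z}{y}/\rho$ is standard normal under $\gamma$. For a square integrable $\phi=\phi(t)\geq0$, let $\phi^\perp$ be its component orthogonal to $1$ and $t$. Since $W-v$ is orthogonal to all affine functions,
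\begin{equation}\label{test}
\rho\int(t-a)\phi\,d\gamma\leq\int(W-v)\phi\,d\gamma\leq\sqrt{\Var W}\,\|\phi^\perp\|_{L^2(\gamma)} .
\end{equation}

(i) Let $a\leq3/4$. Take $\phi=(t+1/a)^2$, so that $\phi^\perp=t^2-1$. Then \eqref{test} gives
\[
\rho^{-2}\Var W\geq\tfrac12\left(a^{-1}-a\right)^2 .
\]
If $a\leq1/2$, the right-hand side is at least $9/8>S$. On $[1/2,3/4]$, the function $a^{-1}-a-e^{-a^2}$ is decreasing. It is positive at $a=3/4$, because $7/12>0.58>e^{-9/16}$. The claim now follows from \eqref{S-bound}.

(ii) Let $a\geq3/4$. Take $\phi=(t-a)_+$ and write
\[
q=\int t\phi\,d\gamma=\int_a^\infty\varphi\,dt,\qquad I=\int\phi^2d\gamma=(1+a^2)q-a\varphi(a).
\]
Then \eqref{test} gives
\[
\rho^{-2}\Var W\geq\frac{I^2}{I-q^2}\geq I+q^2 .
\]
At $a=3/4$ we have $q>0.226$ and $\varphi(a)<0.302$, and hence
\[
I+q^2>0.177>\tfrac12e^{-9/8}.
\]
In view of \eqref{S-bound}, it remains to check that $e^{2a^2}I$ and $e^{2a^2}q^2$ are increasing for $a\geq3/4$. Let $J_i(a)=\int_0^\infty u^ie^{-au-u^2/2}du$, so that $q=\varphi(a)J_0$ and $I=\varphi(a)J_2$. The logarithmic derivatives of the two functions are
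\[
3a-J_3/J_2\qquad\text{and}\qquad2(a-J_1/J_0).
\]
Each $J_i$ is log-convex, so $J_{i+1}/J_i$ is decreasing. At $a=0$ we have $J_3/J_2=\sqrt{8/\pi}<9/4$, and at $a=3/4$ we have $J_1/J_0=\varphi(a)/q-a<0.6$. Thus both derivatives are positive.
\end{proof}

\subsection{Properties of the measure \texorpdfstring{$\mu$}{mu}}
At a point $p$ with $\bH(p)\neq0$, let $\eta=\bH/|\bH|$. Let $\nu_p$ be the probability measure on $T_p^\perp$ whose density with respect to the standard Gaussian measure of $T_p^\perp$ is $\sqrt{2\pi}\ip{\eta}{y}_+$. It follows from the definitions that
\begin{equation}\label{disintegration}
\frac{e^{-|y|^2/2}}{(2\pi)^{N/2}}\,\mu=\frac{1}{(2\pi)^{3/2}}\int_\Sigma|\bH|\,\nu_p\,dA,\qquad\int y\,d\nu_p=\sqrt{\frac\pi2}\,\eta .
\end{equation}

\begin{lemma}\label{lem-tail}
For all $z\in\R^N\setminus\{0\}$ and $s\geq0$, we have
\[
\nu_p\{y:\ip{z}{y}>s\}\leq e^{-s^2/2|z|^2}.
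\]
\end{lemma}

\begin{proof}
After projecting and rescaling, we may assume that $z$ is a unit vector in $T_p^\perp$. Under $\nu_p$, the variable $\ip{z}{y}$ has the law of $\alpha R+\beta G$, where $\alpha^2+\beta^2=1$ and $\beta\geq0$. Here $G$ is standard normal, $R\geq0$ is independent of $G$, and $R>r$ with probability $e^{-r^2/2}$ for $r\geq0$. If $\alpha\leq0$, the claim follows from the tail bound for $G$. If $\alpha>0$, the probability in question is
\[
\frac1{\sqrt{2\pi}}\int_\R\exp\left(-\frac{g^2}2-\frac{(s-\beta g)_+^2}{2\alpha^2}\right)dg .
\]
It suffices to show that
\[
g^2+\alpha^{-2}(s-\beta g)_+^2\geq s^2+(g-\beta s)^2 .
\]
If $\beta g\leq s$, the left-hand side equals $s^2+\alpha^{-2}(g-\beta s)^2$. If $\beta g>s$, then $g^2-(g-\beta s)^2=2\beta gs-\beta^2s^2\geq s^2$.
\end{proof}

\section{Components of superlevel sets}

In this section, $\Sigma$ is connected and $f\in C^\infty(\Sigma)$ has finitely many critical points. A \emph{tree for $f$} is a finite tree $\cT$ whose vertex set $P\subset\Sigma$ contains $\Crit(f)$ and whose edges are paths in $\Sigma$ joining the corresponding vertices. The paths are allowed to cross. We set
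\[
\cU_\cT(f)=\sum_{p\in P}f(p)-\sum_{\text{edges }\sigma}\min_\sigma f .
\]

\begin{lemma}\label{lem-tree}
The following statements hold.
\begin{enumerate}
\item[(i)] Every tree for $f$ satisfies $\cU(f)\leq\cU_\cT(f)$.
\item[(ii)] For every finite $P\supset\Crit(f)$, equality holds for some tree with vertex set $P$ whose edges are closures of arcs of gradient trajectories of $f$.
\item[(iii)] If $f$ is Morse, then $\cU(f)=\sum_{p\in\Crit(f)}k_pf(p)$, where $k_p=1$ at local maxima, $k_p\in\{0,-1\}$ at saddles, and $k_p=0$ at local minima.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\cT_t$ be the forest formed by the vertices and edges contained in $\{f>t\}$. Its number of components is the number of its vertices minus the number of its edges. Hence, for $t_0<\min f$,
\[
\cU_\cT(f)=t_0+\int_{t_0}^\infty\#\{\text{components of }\cT_t\}\,dt .
\]
Every component of $\{f>t\}$ contains a local maximum of $f$, and therefore a component of $\cT_t$. So the integrand is at least $m_f(t)$.

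(ii) The ascending gradient trajectory of any $\xi\in\Sigma$ converges to a critical point $\omega(\xi)$. We define a finite graph $\cG$ on $P$. Join each non-critical $p\in P$ to $\omega(p)$ by its trajectory. Whenever two critical points are connected by a trajectory, join them by one such trajectory. Let $\cG_t$ be the subgraph induced on $P\cap\{f>t\}$.

Suppose that $\xi_i\to\xi$ in $\{f>t\}$. Along a subsequence, $\omega(\xi_i)$ is a fixed point $p'$, and the trajectories of $\xi_i$ converge to a broken ascending trajectory from $\xi$ to $p'$, which passes through $\omega(\xi)$. This standard compactness statement requires only that $\Crit(f)$ be finite. Thus the component of $\cG_t$ containing $\omega(\xi)$ is a locally constant function of $\xi\in\{f>t\}$. It follows that the components of $\cG_t$ correspond bijectively to those of $\{f>t\}$. In particular, $\cG$ is connected.

Now apply Kruskal's algorithm: list the edges $\sigma$ of $\cG$ in non-increasing order of $\min_\sigma f$, and keep an edge unless it closes a cycle with edges already kept. This produces a spanning tree $\cT$ such that $\cT_t$ and $\cG_t$ have the same components for every $t$. Hence equality holds in (i).

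(iii) Take the tree just constructed, with $P=\Crit(f)$. The formula holds with $1-k_p$ equal to the number of edges whose lower endpoint is $p$. There is no such edge at a local maximum. Let $p$ be a saddle or a local minimum, and put $c=f(p)$. Some trajectory ascends from $p$. Hence, for $t$ slightly below $c$, the vertex $p$ is not isolated in $\cG_t$, nor in $\cT_t$. This gives $k_p\leq0$. Since $\cT$ has no cycles, the edges ascending from $p$ end in different components of $\cT_c$, and so they enter different components of $\{f>c\}$. Near $p$, this set has two components if $p$ is a saddle and one if $p$ is a local minimum.
\end{proof}

The first statement below is an elementary case of the stability of persistence diagrams; cf.\ \cite{CEH07}.

\begin{lemma}\label{lem-stability}
Let $g\in C^\infty(\Sigma)$.
\begin{enumerate}
\item[(i)] If $f$ and $g$ have at most $n$ critical points each, then
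\[
|\cU(f)-\cU(g)|\leq4n\|f-g\|_\infty .
\]
\item[(ii)] If $f+sg$ has at most $n$ critical points for all small $|s|$, then
\[
\limsup_{s\to0^+}\frac{\cU(f+sg)+\cU(f-sg)-2\cU(f)}{s}\leq0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\cT$ be given by Lemma \ref{lem-tree}(ii) for $f$ and $P=\Crit(f)\cup\Crit(g)$. Then
\[
\cU(g)\leq\cU_\cT(g)\leq\cU_\cT(f)+2|P|\,\|f-g\|_\infty\leq\cU(f)+4n\|f-g\|_\infty .
\]
The roles of $f$ and $g$ can be exchanged.

(ii) Given $\varepsilon>0$, choose a smooth function $\tilde g$ which is constant near each critical point of $f$ and satisfies $\|\tilde g-g\|_\infty\leq\varepsilon$. For small $|s|$, the function $f+s\tilde g$ has the same critical points as $f$ and increases along the gradient trajectories of $f$. Let $\cT$ be given by Lemma \ref{lem-tree}(ii) for $f$ and $P=\Crit(f)$. On each edge, $f+s\tilde g$ attains its minimum at the same endpoint as $f$. Therefore $\cU_\cT(f+s\tilde g)=\cU(f)+\lambda s$ for some constant $\lambda$. By part (i) and Lemma \ref{lem-tree}(i),
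\[
\cU(f+sg)\leq\cU(f+s\tilde g)+4n\varepsilon|s|\leq\cU(f)+\lambda s+4n\varepsilon|s| .
\]
Hence the upper limit is at most $8n\varepsilon$.
\end{proof}

From now on, $x$ is real analytic. Then so are $\cN$ and $\Pi$.

\begin{lemma}\label{lem-lines}
Let $e\in\R^N$ be a unit vector. For almost every $y_0\in e^\perp$, the function $u(s)=U(y_0+se)$ is defined and locally Lipschitz on $\R$, and it is analytic outside a closed countable set. Its pointwise second derivative $\{u''\}$ is locally integrable, and $u''\leq\{u''\}$ in the sense of distributions.
\end{lemma}

\begin{proof}
By Sard's theorem, $\Pi$ is transverse to the line $y_0+\R e$ for almost every $y_0$. Then $\Gamma=\Pi^{-1}(y_0+\R e)$ is an analytic one-dimensional manifold, on which $s=\ip{\Pi}{e}$ is a proper analytic function.

We claim that $s$ is not constant on any component of $\Gamma$. Such a component would be compact. It would therefore be a regular closed curve $p(\tau)$ of critical points of a single function $f_y$. Then $\dot p\in\ker B$, so $\dot p$ is orthogonal to the image of $d\Pi$. By transversality, $\frac{d}{d\tau}\ip{x(p(\tau))}{e}$ would never vanish, which is impossible on a closed curve.

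Consequently, the critical points of $s$ on $\Gamma$ are isolated, and $s$ is locally at most two-to-one. Since $s$ is proper, the number of critical points of $f_{y_0+se}$ is locally bounded in $s$. Moreover, $y_0+se\in O$ for all $s$ outside a closed discrete set $E$. By Lemma \ref{lem-stability}(i), $u$ is locally Lipschitz.

On a component of $\R\setminus E$, the critical points $p_j(s)$ and their values $c_j(s)$ are analytic. By Lemma \ref{lem-tree}(iii), the continuous function $u$ agrees at each point with one of the finitely many analytic functions $\sum k_jc_j$, $k_j\in\{-1,0,1\}$. Hence $u$ is piecewise analytic on this interval, with a locally finite set of break points. Since $c_j'=\ip{x(p_j)}{e}$, the integral of $\sum|c_j''|$ over a bounded interval is at most the variation of $\ip{x}{e}$ along a compact part of $\Gamma$. So $\{u''\}\in L^1_{\mathrm{loc}}(\R)$.

By Lemma \ref{lem-stability}(ii), $u'$ cannot jump upwards at a break point. Thus the locally bounded function $u'(s)-\int_0^s\{u''\}$ is non-increasing on each component of $\R\setminus E$. In particular, $u'$ has one-sided limits at the points of $E$, and these are the one-sided derivatives of $u$. Lemma \ref{lem-stability}(ii) excludes upward jumps at these points as well. Hence $u'(s)-\int_0^s\{u''\}$ is non-increasing on $\R$.
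\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-super}]
On a small ball in $O$, the function $U$ is continuous by Lemma \ref{lem-stability}(i). At each point it agrees with one of finitely many analytic functions $\sum k_jc_j$, with $k_j$ as in Lemma \ref{lem-tree}(iii). Two of these functions are either identical or agree only on a relatively closed null set. Hence there is an open set $O'\subset O$ of full measure on which $U$ locally coincides with one of them.

If $k_j\neq0$, then $k_j$ is the sign of $\det B$. Therefore, by \eqref{branch}, on $O'$ we have
\[
|D^2U|\leq\sum_{\Crit(f_y)}\frac{|B|}{|\det B|},\qquad\Delta U\leq\sum_{\Crit(f_y)}\frac{\ip{\bH}{y}_+}{|\det B|},
\]
and also $|U|\leq\sum_{\Crit(f_y)}|f_y|$. By \eqref{area-formula}, both $U$ and $D^2U|_{O'}$ are integrable on bounded sets.

Let $\psi\geq0$ be smooth with compact support. Applying Lemma \ref{lem-lines} and Fubini's theorem in each coordinate direction, and then \eqref{area-formula}, we obtain
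\[
\int U\Delta\psi\,dy\leq\int_{O'}\psi\,\Delta U\,dy\leq\int\psi\,d\mu .\qedhere
\]
\end{proof}

\section{A smooth subharmonic barrier}

The distribution $\Delta U$ may have a negative part. In this section we replace $U$ by a smooth subharmonic function, using a penalized form of the obstacle problem in \cite{LL26}. The assumptions are those of Theorem \ref{thm-super}.

Fix $\delta>0$. Let $\chi$ be a smooth probability density with respect to the Haar measure of $SO(N)$ such that
\[
|Qx(p)-x(p)|\leq\delta\qquad\text{for all }p\in\Sigma,\ Q\in\operatorname{supp}\chi .
\]
Define
\[
\tilde h=\int h\circ Q^{-1}\,\chi\,dQ,\qquad\tilde U=\int U\circ Q^{-1}\,\chi\,dQ,\qquad\tilde\mu=\int Q_\#\mu\,\chi\,dQ .
\]
Since $h$, $U$ and $\mu$ are homogeneous and $SO(N)$ acts transitively on $\Sp^{N-1}$, these averages are smooth on $\R^N\setminus\{0\}$. We identify $\tilde\mu$ with its Lebesgue density, which is homogeneous of degree $-1$, and we put
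\[
F=\tilde\mu+\frac{3(N-1)\delta}{|y|}.
\]

\begin{prop}\label{prop-barrier}
There are smooth functions $V$ and $\vartheta$ on $\R^N\setminus\{0\}$ such that $V$ is positively one-homogeneous, $0\leq\vartheta\leq1$, $\Delta V=\vartheta F$, and
\[
V(y)\geq\ip{Qx(p)}{y}\qquad\text{for all }p\in\Sigma,\ Q\in\operatorname{supp}\chi .
\]
\end{prop}

\begin{proof}
For one-homogeneous functions, $\Delta$ restricts on $\Sp^{N-1}$ to the operator $L=\Delta_{\Sp}+N-1$. By the convexity of $h$ and Theorem \ref{thm-super},
\[
L\tilde h\geq0,\qquad L\tilde U\leq\tilde\mu,\qquad\tilde h\leq\tilde U .
\]
Let $\theta:\R\to[0,1]$ be smooth, with $\theta=0$ on $(-\infty,2\delta]$ and $\theta=1$ on $[3\delta,\infty)$. Consider the equation
\begin{equation}\label{penalized}
LV=F\,\theta(V-\tilde h)\qquad\text{on }\Sp^{N-1}.
\end{equation}
The function $V_0=\tilde h+2\delta$ is a subsolution, and $\tilde U+3\delta\geq V_0$ is a supersolution. Choose $\Lambda>\max F\cdot\max|\theta'|$ and solve successively
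\[
(\Lambda-\Delta_{\Sp})V_{i+1}=(\Lambda+N-1)V_i-F\,\theta(V_i-\tilde h).
\]
The right-hand side is increasing in $V_i$. By the maximum principle,
\[
V_0\leq V_1\leq\cdots\leq\tilde U+3\delta .
\]
By elliptic regularity, the limit $V$ is a smooth solution of \eqref{penalized}. Extend $V$ and $\vartheta=\theta(V-\tilde h)$ homogeneously, of degree one and zero respectively. Finally,
\[
\ip{Qx(p)}{y}\leq h(y)+\delta|y|\leq\tilde h(y)+2\delta|y|\leq V(y).\qedhere
\]
\end{proof}

\section{The Minkowski type inequality}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since the square root is subadditive, we may assume that $\Sigma$ is connected. It has a compatible real analytic structure, and $x$ is a $C^2$ limit of real analytic immersions \cite{Whi36}. So we may also assume that $x$ is real analytic. After rescaling,
\[
\int_\Sigma|\bH|\,dA=(2\pi)^{3/2},
\]
and \eqref{main-ineq} becomes $|\Sigma|\leq2\pi$.

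Let $\delta\in(0,1)$, and let $V$ and $\vartheta$ be given by Proposition \ref{prop-barrier}. Below, $C$ denotes constants depending only on $N$. Put
\[
o=\int yV\,d\gamma,\qquad W=V-\ip{o}{\cdot\,},\qquad v=\int W\,d\gamma,\qquad\ell=\int F\,d\gamma .
\]
Then $\int yW\,d\gamma=0$ and $\Delta W=\vartheta F$.

Choose $Q\in SO(N)$ with law $\chi\,dQ$ and, independently, $p\in\Sigma$ with law $(2\pi)^{-3/2}|\bH|\,dA$. Given $Q$ and $p$, choose $y'$ with law $\nu_p$. Set
\[
Y=Qy',\qquad Z=Qx(p)-o .
\]
By \eqref{disintegration}, the law of $Y$ is $\tilde\mu\,d\gamma$. By \eqref{disintegration} and \eqref{minkowski-formula}, we have $\E Y=0$ and
\begin{equation}\label{area-identity}
\E\ip{Z}{Y}=\E\ip{x(p)}{y'}=\frac{|\Sigma|}{2\pi}.
\end{equation}
Moreover, $1\leq\ell\leq1+C\delta$. Lemma \ref{lem-hilbert} gives $v=\int\vartheta F\,d\gamma\in[0,\ell]$.

By Proposition \ref{prop-barrier}, $W\geq\ip{Z}{\cdot\,}$. Hence
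\begin{equation}\label{splitting}
\ip{Z}{Y}\leq\vartheta(Y)W(Y)+(1-\vartheta(Y))(\ell+v)+\big(\ip{Z}{Y}-\ell-v\big)_+ .
\end{equation}
We estimate the expectations of the three terms.

(i) The function $W-\ip{Z}{\cdot\,}$ is non-negative and one-homogeneous, with Gaussian mean $v$ and first moment $-Z$. Using polar coordinates, we find
\[
|Z|\leq\int|y|\big(W-\ip{Z}{y}\big)\,d\gamma=Cv .
\]
In particular, $W\geq-C|y|$. By Lemma \ref{lem-hilbert},
\begin{align*}
\E\big[\vartheta(Y)W(Y)\big]&=\int W\Delta W\,d\gamma-3(N-1)\delta\int\frac{\vartheta W}{|y|}\,d\gamma\\
&\leq v^2-\Var W+C\delta .
\end{align*}

(ii) Since $\tilde\mu\leq F$,
\[
(\ell+v)\,\E\big[1-\vartheta(Y)\big]\leq(\ell+v)\int(1-\vartheta)F\,d\gamma=\ell^2-v^2 .
\]

(iii) Fix $Q$ and $p$. If $Z=0$, the last term in \eqref{splitting} vanishes. Otherwise, apply Lemma \ref{lem-tail} to $Q^{-1}Z$ and Lemma \ref{lem-variance} to $Z$. As $\ell\geq1$, we obtain
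\[
\int\big(\ip{Z}{Qy'}-\ell-v\big)_+\,d\nu_p(y')\leq\int_{\ell+v}^\infty e^{-s^2/2|Z|^2}\,ds\leq\Var W .
\]

Adding the three estimates and using \eqref{area-identity}, we conclude that
\[
\frac{|\Sigma|}{2\pi}\leq\ell^2+C\delta .
\]
Letting $\delta\to0$ gives $|\Sigma|\leq2\pi$.
\end{proof}

\end{document}
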